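\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Id{\mathrm{Id}}
\newcommand\norm[2]{\| #1 \|_{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{citethm}{Theorem}
\newtheorem*{citelem}{Lemma}
\newtheorem*{rem}{Remark}
\newtheorem{Def}{Definition}

\title{Strichartz Inequalities for Lipschitz Metrics by Freezing Coefficients and Nonlinear Schr\"odinger Equation on Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Anton's Strichartz inequality, with loss of $\frac{3}{2p}+\epsilon$ derivatives, for the Schr\"odinger flow of a Lipschitz metric. At frequency $h^{-1}$ we freeze the coefficients on cubes of side $h^{1/2}$ for a time $h^{3/2}$, apply the Euclidean inequality to each piece and add the squares. No parametrix is constructed and the metric is not regularized. The inequalities on domains and the global wellposedness of the defocusing nonlinear equation on planar domains follow.
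\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^d$, $d\geq 2$, be a smooth domain which is either bounded or the exterior of a compact set. Consider the defocusing Schr\"odinger equation
\begin{equation}
\label{NLS}
\left\{
\begin{array}{rcl}
i\partial_t u+\Delta u&=&|u|^\beta u\quad\text{in }\RR\times\Omega,\\
u_{|t=0}&=&u_0,\\
u_{|\RR\times\partial\Omega}&=&0.
\end{array}
\right.
\end{equation}
For $d=2$ the energy space $H^1_0(\Omega)$ just fails to embed in $L^\infty$. To solve (\ref{NLS}) there for every power $\beta$, one looks for a gain of integrability of the linear flow after averaging in time. The model is the Strichartz inequality on $\RR^d$.

\begin{Def}
We say that $(p,q)$ is admissible in dimension $d$ when
$$2\leq p,q\leq\infty,\qquad \frac2p+\frac dq=\frac d2,\qquad (p,q,d)\neq(2,\infty,2).$$
\end{Def}

\begin{citethm}\textbf{\upshape{(\cite{Str}, \cite{GiVe}, \cite{KT})}}
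For each admissible pair there is $C=C(p,d)$ such that
\begin{equation}
\label{flat}
\norm{e^{it\Delta}f}{L^p(\RR,L^q(\RR^d))}\leq C\norm{f}{L^2(\RR^d)}.
\end{equation}
\end{citethm}

On planar domains the cubic equation was solved by Brezis and Gallouet \cite{BrGa} and by Vladimirov \cite{Vl}, without any inequality of this type. On smooth compact manifolds without boundary, Burq, G\'erard and Tzvetkov \cite{BGT} proved the analogue of (\ref{flat}), locally in time, with a loss of $\frac1p$ derivatives. Reflecting a domain across its boundary produces a manifold whose metric is only Lipschitz. Anton \cite{An} obtained a Strichartz inequality at this regularity, and with it the wellposedness of (\ref{NLS}) in the plane for higher powers. The purpose of this article is to give an elementary proof of her theorem.

Throughout, $M$ is a smooth manifold of dimension $d\geq2$ without boundary, and $G$ is a Riemannian metric on $M$ with Lipschitz coefficients. We assume that $M$ is compact or flat outside a compact set. As in \cite[Section 4.1]{An}, the latter means that outside a compact set $M$ consists of finitely many ends, each of them the exterior of a ball of $\RR^d$ with $G=\Id$.

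\begin{thm}
\label{StrThm}
Let $(p,q)$ be admissible in dimension $d$, let $I$ be a bounded interval and let $\epsilon>0$. There is a constant $C$ such that, for every $v_0\in H^{\frac{3}{2p}+\epsilon}(M)$,
\begin{equation}
\label{Strest}
\norm{e^{it\Delta_G}v_0}{L^p(I,L^q(M))}\leq C\norm{v_0}{H^{\frac{3}{2p}+\epsilon}(M)}.
\end{equation}
\end{thm}

For $d=2,3$ this is \cite[Theorem 1.1]{An}, the endpoint $(p,q,d)=(2,6,3)$ included. The proof in \cite{An} regularizes the metric, constructs a WKB parametrix, estimates it by stationary phase and compares the regularized flow with the true one through commutator lemmas. Blair, Smith and Sogge \cite{BSS1} gave a second proof, which on compact manifolds lowers the loss to $\frac{4}{3p}$. They also regularize the metric, and then prove a dispersive estimate for a wave packet parametrix. Smaller losses are known for a restricted range of exponents on manifolds with boundary \cite{BSS2}, and for Lipschitz coefficients of a special structure \cite{FrSc}. We do not recover any of these improvements.

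Our observation is that the exponent $\frac{3}{2p}$ requires no dispersive analysis for variable coefficients. Take a solution of frequency at most $h^{-1}$ and cut it into pieces supported in cubes of side $r\geq h$. On each cube, replace the metric by its value at one point. Freezing the metric creates a source term of relative size $rh^{-2}$ in $L^2$, and the cutoff creates one of relative size $r^{-1}h^{-1}$. For $r=h^{1/2}$ both equal $h^{-3/2}$. During a time $h^{3/2}$ each piece is therefore controlled by (\ref{flat}), and since $p,q\geq2$ the pieces can be added in $\ell^2$. A unit time interval splits into about $h^{-3/2}$ such intervals, which gives the loss $h^{-\frac{3}{2p}}$.

Apart from (\ref{flat}), the argument uses only the spectral theorem and the $H^2$ regularity of solutions of elliptic equations, both of which are also used in \cite{An} and \cite{BSS1}. The frequency $h^{-1}$ enters only through $L^2$ bounds on two derivatives of the solution. Sharp spectral projectors thus suffice, and no Littlewood--Paley theory in $L^q$ is needed.

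The ingredients have earlier sources. Summation over time intervals whose length depends on the frequency, and the treatment of an error in the coefficients as a source term, come from Bahouri and Chemin \cite{BaCh} and Tataru \cite{Ta}; for the Schr\"odinger equation see \cite{StTa}, \cite{BGT} and \cite{An}. Bounds in $H^2$ for spectrally localized solutions appear in \cite[Section 2]{BSS1}. Freezing coefficients is classical in elliptic theory, and the square root scale is familiar from Carleman estimates \cite[Chapter VIII]{Ho}. Koch, Smith and Tataru \cite{KST} use localization to small cubes, of size depending on the frequency, to bound spectral clusters of rough metrics. We have not found in the literature the direct deduction of (\ref{Strest}) from (\ref{flat}) given here.

For completeness we also derive the consequences drawn in \cite{An}. Let $\Delta_D$ be the Dirichlet Laplacian on $\Omega$. We write $H^s_D(\Omega)$ for the domain of $(1-\Delta_D)^{s/2}$, with norm $\norm{(1-\Delta_D)^{s/2}u}{L^2}$. In particular $H^1_D(\Omega)=H^1_0(\Omega)$.

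\begin{thm}
\label{DomThm}
Let $(p,q)$ be admissible in dimension $d$, let $I$ be a bounded interval containing $0$ and let $\frac{3}{2p}<s\leq1$. There is a constant $C$ such that, for $u_0\in H^s_D(\Omega)$ and $f\in L^1(I,H^s_D(\Omega))$, the function
\begin{equation}
\label{Duhamel}
u(t)=e^{it\Delta_D}u_0-i\int_0^te^{i(t-\tau)\Delta_D}f(\tau)\,{\rm d}\tau
\end{equation}
satisfies
$$\norm{u}{L^p(I,L^q(\Omega))}\leq C\left(\norm{u_0}{H^s_D}+\norm{f}{L^1(I,H^s_D)}\right).$$
\end{thm}

\begin{cor}
\label{LinfCor}
Let $d=2$ and $2<p<\infty$, and let $I$ be as above. For $u_0\in H^1_0(\Omega)$ and $f\in L^1(I,H^1_0(\Omega))$, the function (\ref{Duhamel}) satisfies
$$\norm{u}{L^p(I,L^\infty(\Omega))}\leq C\left(\norm{u_0}{H^1}+\norm{f}{L^1(I,H^1)}\right).$$
\end{cor}

\begin{thm}
\label{GEThm}
Let $d=2$ and $2\leq\beta<p<\infty$. For each $u_0\in H^1_0(\Omega)$, equation (\ref{NLS}) has exactly one solution
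$$u\in C(\RR,H^1_0(\Omega))\cap L^p_{loc}(\RR,L^\infty(\Omega)),$$
and this solution does not depend on $p$. If $B\subset H^1_0(\Omega)$ is bounded, there is $T>0$ such that $u_0\mapsto u$ is Lipschitz from $B$ into $C([-T,T],H^1_0(\Omega))$.
\end{thm}

\begin{rem}
The last three statements hold for Neumann conditions as well, with the Neumann Laplacian in place of $\Delta_D$ and $H^1(\Omega)$ in place of $H^1_0(\Omega)$. The proofs change only in the parity of the extension used in section \ref{dbl}.
\end{rem}

In section \ref{NL} we deduce Theorem \ref{GEThm} from Corollary \ref{LinfCor}, and in section \ref{dbl} we pass from $\Omega$ to a manifold. These two steps are standard and follow the lines of \cite{An}. The new argument is in section \ref{Lip}, where the proof of Theorem \ref{StrThm} can be read independently of the rest.

\section{Proof of the global existence theorem}
\label{NL}

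In this section $d=2$ and we assume Corollary \ref{LinfCor}. Fix $2\leq\beta<p<\infty$ and set $F(z)=|z|^\beta z$. For $0<T\leq1$ let
$$X_T=C([-T,T],H^1_0(\Omega))\cap L^p([-T,T],L^\infty(\Omega)),$$
normed by the sum of the two norms. The flow $e^{it\Delta_D}$ is unitary on $H^1_0$, so the corollary shows that the function (\ref{Duhamel}) obeys
\begin{equation}
\label{linX}
\norm{u}{X_T}\leq C_0\left(\norm{u_0}{H^1}+\norm{f}{L^1([-T,T],H^1)}\right),
\end{equation}
with $C_0$ independent of $T$. For $u,v\in H^1_0\cap L^\infty$ we have $F(u),F(v)\in H^1_0$, and the chain rule gives, with $m=\norm{u}{L^\infty}+\norm{v}{L^\infty}$,
$$\norm{F(u)-F(v)}{H^1}\leq Cm^\beta\norm{u-v}{H^1}+Cm^{\beta-1}\norm{v}{H^1}\norm{u-v}{L^\infty}.$$
By H\"older's inequality in time it follows that, for $u,v\in X_T$,
\begin{equation}
\label{nonlinX}
\norm{F(u)-F(v)}{L^1([-T,T],H^1)}\leq C_1T^{1-\frac\beta p}\left(\norm{u}{X_T}+\norm{v}{X_T}\right)^\beta\norm{u-v}{X_T}.
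\end{equation}

\begin{prop}\textbf{(local existence)}
\label{LE}
For every $R>0$ there is $T>0$ such that, if $u_0\in H^1_0(\Omega)$ and $\norm{u_0}{H^1}\leq R$, equation (\ref{NLS}) has a unique solution in $X_T$. On this ball the map $u_0\mapsto u$ is Lipschitz with values in $X_T$.
\end{prop}

\begin{proof}
A function $u\in X_T$ solves (\ref{NLS}) if and only if it satisfies (\ref{Duhamel}) with $f=F(u)$. Choose $T\leq 1$ with $C_0C_1T^{1-\beta/p}(4C_0R)^\beta\leq\frac12$. By (\ref{linX}) and (\ref{nonlinX}), the right side of this integral equation maps the closed ball of radius $2C_0R$ of $X_T$ into itself and is $\frac12$-Lipschitz there. So it has a fixed point. The same inequalities give $\norm{u-v}{X_T}\leq2C_0\norm{u_0-v_0}{H^1}$ for the fixed points associated with two data. Applied on successive short intervals, they also show that any two solutions in $X_T$ with the same datum coincide.
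\end{proof}

\begin{prop}\textbf{(conservation laws)}
\label{cons}
For a solution $u\in X_T$, the quantities $\norm{u(t)}{L^2}$ and
$$E(u(t))=\int_\Omega\Big(|\nabla u(t)|^2+\frac{2}{\beta+2}|u(t)|^{\beta+2}\Big){\rm d}x$$
do not depend on $t$.
\end{prop}

\begin{proof}
Since $H^1_0\subset L^r$ for $2\leq r<\infty$, we have $F(u)\in C([-T,T],L^2)$, hence $u\in C^1([-T,T],H^{-1})$. Therefore
$$\frac{\rm d}{{\rm d}t}\norm{u}{L^2}^2=2\,{\rm Re}\,\langle i\Delta u-iF(u),u\rangle=0.$$
Let $\Pi_N=\mathbf 1_{[0,N]}(-\Delta_D)$ and $u_N=\Pi_Nu$. Then $u_N\in C^1([-T,T],H^1_0)$ and $i\partial_tu_N+\Delta u_N=\Pi_NF(u)$. Using $\Pi_N\partial_tu_N=\partial_tu_N$, we find
$$\frac{\rm d}{{\rm d}t}E(u_N)=2\,{\rm Re}\,\langle-\Delta u_N+F(u_N),\partial_tu_N\rangle=2\,{\rm Re}\,\langle F(u_N)-F(u),\partial_tu_N\rangle.$$
By (\ref{linX}) and dominated convergence, $u_N\to u$ in $X_T$. By (\ref{nonlinX}), $F(u_N)\to F(u)$ in $L^1([-T,T],H^1_0)$. Finally $\partial_tu_N=\Pi_N\partial_tu$ stays bounded in $L^\infty([-T,T],H^{-1})$. Integrating in time and letting $N\to\infty$ gives $E(u(t))=E(u_0)$.
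\end{proof}

Proposition \ref{cons} bounds $\norm{u(t)}{H^1}$ in terms of $u_0$ alone. Proposition \ref{LE} can thus be iterated with a fixed time step, and the solution is global. As $F(u)\in L^1_{loc}(\RR,H^1_0)$, Corollary \ref{LinfCor} places $u$ in $L^r_{loc}(\RR,L^\infty)$ for every finite $r$. By uniqueness, $u$ does not depend on $p$. This proves Theorem \ref{GEThm}.

\section{Reduction to a manifold with a Lipschitz metric}
\label{dbl}

Let $\nu$ be the inward unit normal to $\partial\Omega$. For small $\delta>0$, the map $(y',y_d)\mapsto y'+y_d\nu(y')$ identifies $\partial\Omega\times[0,\delta)$ with a neighborhood of the boundary in $\overline\Omega$. In these coordinates the Euclidean metric is ${\rm d}y_d^2+g(y',y_d)$, where $g(\cdot,y_d)$ is a smooth family of metrics on $\partial\Omega$.

Glue two copies of $\overline\Omega$ along $\partial\Omega$, letting $y_d$ take negative values on the second copy. The result is a smooth manifold $M$. The Euclidean metrics of the two copies define a metric $G$, which near $\partial\Omega$ equals ${\rm d}y_d^2+g(y',|y_d|)$ and is therefore Lipschitz. The manifold $M$ is compact if $\Omega$ is bounded, and has two Euclidean ends otherwise. The involution $\sigma$ that exchanges the copies is a smooth isometry.

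We identify $\Omega$ with the first copy. For $u\in L^2(\Omega)$, let $Su$ be the extension of $u$ to $M$ such that $(Su)\circ\sigma=-Su$. Then $\norm{Su}{L^2(M)}=\sqrt2\norm{u}{L^2(\Omega)}$, and $S$ maps $H^1_0(\Omega)$ into $H^1(M)$.

\begin{lem}
\label{intertw}
For $t\in\RR$, $0\leq s\leq1$ and $u_0\in H^s_D(\Omega)$,
$$e^{it\Delta_G}Su_0=Se^{it\Delta_D}u_0,\qquad\norm{(1-\Delta_G)^{s/2}Su_0}{L^2(M)}=\sqrt2\,\norm{u_0}{H^s_D}.$$
\end{lem}

\begin{proof}
Let $u$ be in the domain of $\Delta_D$ and let $w\in H^1(M)$. The restriction $w^\flat$ of $w-w\circ\sigma$ to $\Omega$ has zero trace, so it belongs to $H^1_0(\Omega)$. As $\sigma$ is an isometry,
$$\int_M\langle\nabla Su,\nabla\overline w\rangle_G=\int_\Omega\nabla u\cdot\nabla\overline{w^\flat}=-\int_\Omega(\Delta_Du)\,\overline{w^\flat}=-\int_M(S\Delta_Du)\,\overline w.$$
Thus $Su$ is in the domain of $\Delta_G$ and $\Delta_GSu=S\Delta_Du$. It follows that $S$ intertwines the resolvents of the two self-adjoint operators, and hence their spectral measures. Both identities are consequences of this.
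\end{proof}

For Neumann conditions, take for $S$ the even extension, which maps $H^1(\Omega)$ into $H^1(M)$, and for $w^\flat$ the restriction of $w+w\circ\sigma$.

\begin{prop}
\label{transfer}
Theorem \ref{DomThm} is a consequence of Theorem \ref{StrThm}.
\end{prop}

\begin{proof}
The norm of $H^s(M)$ is equivalent to $\norm{(1-\Delta_G)^{s/2}\cdot}{L^2}$, see (\ref{Sob}) below. For $f=0$ it therefore suffices to apply (\ref{Strest}) to $v_0=Su_0$ and to use Lemma \ref{intertw}. By Minkowski's inequality and the case $f=0$, the $L^p(I,L^q)$ norm of the integral in (\ref{Duhamel}) is at most
$$\int_I\norm{e^{it\Delta_D}e^{-i\tau\Delta_D}f(\tau)}{L^p_t(I,L^q)}\,{\rm d}\tau\leq C\int_I\norm{f(\tau)}{H^s_D}\,{\rm d}\tau.\qedhere$$
\end{proof}

\begin{rem}
In \cite{An} the right side of Theorem \ref{DomThm} is written with the usual norm of $H^s(\Omega)$. On $H^s_D(\Omega)$ the two norms are equivalent when $0\leq s\leq1$ and $s\neq\frac12$, see \cite[Chapter 1, Section 11]{LiMa}. Since the condition $s>\frac{3}{2p}$ is open, the value $\frac12$ can be avoided by decreasing $s$. So that form of the inequality holds too.
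\end{rem}

\section{Strichartz inequality for a Lipschitz metric}
\label{Lip}

We fix an admissible pair $(p,q)$ and sum over the repeated indices $l,m$. Constants denoted by $C$ never depend on the parameter $h\in(0,1]$.

\subsection{Preliminaries}

Cover $M$ by finitely many charts $U_j$, each of them relatively compact or a Euclidean end. Choose smooth functions $0\leq\chi_j,\tilde\chi_j\leq1$ supported in $U_j$, with $\sum_j\chi_j=1$ and $\tilde\chi_j=1$ near the support of $\chi_j$. On an end we take both equal to $1$ near infinity. A function supported in $U_j$ is regarded as a function on $\RR^d$, and $\norm{f}{H^s(M)}=\sum_j\norm{\chi_jf}{H^s(\RR^d)}$.

The operator $\Delta_G$ is the self-adjoint operator on $L^2(M)$ associated with the form $\int_M|\nabla f|_G^2$ on $H^1(M)$, all integrals being taken for the Riemannian volume. Set $\Lambda=(1-\Delta_G)^{1/2}$. We recall the basic elliptic regularity result, which is proved by difference quotients.

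\begin{citelem}\textbf{\upshape{(\cite[Theorem 8.8]{GiTr})}}
Let $c$ be a uniformly elliptic Lipschitz matrix on an open set $V\subset\RR^d$ and let $V'\Subset V$. If $f\in H^1(V)$ and $\partial_l(c^{lm}\partial_mf)\in L^2(V)$, then $f\in H^2(V')$ and
$$\norm{f}{H^2(V')}\leq C\left(\norm{f}{H^1(V)}+\norm{\partial_l(c^{lm}\partial_mf)}{L^2(V)}\right).$$
The constant depends only on $d$, the ellipticity constant and Lipschitz norm of $c$, and the distance from $V'$ to $\partial V$.
\end{citelem}

It follows that, for $0\leq s\leq1$ and for $s=2$, the domain of $\Lambda^s$ is $H^s(M)$ and
\begin{equation}
\label{Sob}
C^{-1}\norm{\Lambda^sf}{L^2(M)}\leq\norm{f}{H^s(M)}\leq C\norm{\Lambda^sf}{L^2(M)}.
\end{equation}
Indeed, the cases $s=0,1$ hold by definition and the intermediate ones by interpolation. For $s=2$ one applies the lemma with $c=\sqrt{\det G}\,G^{-1}$ in each chart, covering the ends by unit balls with bounded overlap.

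In the chart $U_j$ put $a_j=\tilde\chi_jG^{-1}+(1-\tilde\chi_j)\Id$. This is a real symmetric matrix defined on all of $\RR^d$. For some $K\geq1$, each $a=a_j$ satisfies
\begin{equation}
\label{coef}
K^{-1}\Id\leq a(x)\leq K\,\Id,\qquad|a(x)-a(y)|\leq K|x-y|\qquad(x,y\in\RR^d).
\end{equation}
Near the support of $\chi_j$, the operator $\Delta_G-a_j^{lm}\partial_l\partial_m$ is of first order, with bounded coefficients because $G$ is Lipschitz. Leibniz' rule then gives, for $f\in H^2(M)$,
\begin{equation}
\label{chart}
\norm{a_j^{lm}\partial_l\partial_m(\chi_jf)-\chi_j\Delta_Gf}{L^2(\RR^d)}\leq C\norm{f}{H^1(M)}.
\end{equation}

Finally, let $A$ be a \emph{constant} real symmetric matrix with $K^{-1}\Id\leq A\leq K\,\Id$. For $J=[t_0,t_1]$ and $w\in C^1(J,H^2(\RR^d))$ we have
\begin{equation}
\label{const}
\norm{w}{L^p(J,L^q)}\leq C\left(\norm{w(t_0)}{L^2}+\norm{(i\partial_t+A^{lm}\partial_l\partial_m)w}{L^1(J,L^2)}\right),
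\end{equation}
where $C$ depends only on $p$, $d$ and $K$. For $A=\Id$ this follows from (\ref{flat}), Duhamel's formula and Minkowski's inequality. The substitution $x=A^{1/2}y$ gives the general case.

\subsection{Freezing the coefficients}

The following estimate on $\RR^d$ is the main step.

\begin{prop}
\label{freeze}
Let $a$ be a real symmetric matrix satisfying (\ref{coef}) and let $P=i\partial_t+a^{lm}(x)\partial_l\partial_m$. If $0<h\leq1$, $J=[t_0,t_1]$ has length $|J|\leq h^{3/2}$ and $v\in C^1(J,H^2(\RR^d))$, then
$$\norm{v}{L^p(J,L^q)}\leq C\sup_{t\in J}\left(\norm{v}{L^2}+h\norm{v}{H^1}+h^2\norm{v}{H^2}+h^{3/2}\norm{Pv}{L^2}\right),$$
where $C$ depends only on $p$, $d$ and $K$.
\end{prop}

\begin{proof}
Fix a real function $\phi\in C_0^\infty(\RR^d)$ such that $\sum_{n\in\ZZ^d}\phi(x-n)^2=1$. Set
$$r=h^{1/2},\qquad x_n=rn,\qquad\phi_n(x)=\phi\Big(\frac{x-x_n}{r}\Big),\qquad P_n=i\partial_t+a^{lm}(x_n)\partial_l\partial_m.$$
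Since $|v|^2=\sum_n|\phi_nv|^2$ and $p,q\geq2$, the triangle inequality in $L^{p/2}(J,L^{q/2})$ gives
$$\norm{v}{L^p(J,L^q)}^2\leq\sum_n\norm{\phi_nv}{L^p(J,L^q)}^2.$$
Apply (\ref{const}) to $\phi_nv$ with $A=a(x_n)$, and then the Cauchy--Schwarz inequality in time. We obtain
\begin{equation}
\label{sumsq}
\norm{v}{L^p(J,L^q)}^2\leq C\norm{v(t_0)}{L^2}^2+C|J|\int_J\int_{\RR^d}\sum_n|P_n(\phi_nv)|^2\,{\rm d}x\,{\rm d}t.
\end{equation}
By Leibniz' rule,
\begin{align*}
P_n(\phi_nv)={}&\phi_nPv+\phi_n\big(a^{lm}(x_n)-a^{lm}(x)\big)\partial_l\partial_mv\\
&+a^{lm}(x_n)\big(2\,\partial_l\phi_n\,\partial_mv+v\,\partial_l\partial_m\phi_n\big).
\end{align*}
On the support of $\phi_n$ we have $|a(x_n)-a(x)|\leq Cr$, $|\nabla\phi_n|\leq Cr^{-1}$ and $|\nabla^2\phi_n|\leq Cr^{-2}$. These supports overlap boundedly, uniformly in $r$. Hence, pointwise,
$$\sum_n|P_n(\phi_nv)|^2\leq Cg^2,\qquad g=|Pv|+r|\nabla^2v|+r^{-1}|\nabla v|+r^{-2}|v|.$$
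As $|J|\leq r^3$, the last term of (\ref{sumsq}) is at most $C\sup_{t\in J}\norm{r^3g}{L^2}^2$. The proposition follows because
$$r^3g=h^{3/2}|Pv|+h^2|\nabla^2v|+h|\nabla v|+h^{1/2}|v|.\qedhere$$
\end{proof}

\subsection{Strichartz inequality}

\begin{prop}
\label{dyadic}
Let $I$ be a bounded interval and $0<h\leq1$. If $f\in L^2(M)$ satisfies $f=\mathbf 1_{[1,1/h]}(\Lambda)f$, then
\begin{equation}
\label{dyadest}
\norm{e^{it\Delta_G}f}{L^p(I,L^q(M))}\leq C(1+|I|)^{\frac1p}\,h^{-\frac{3}{2p}}\norm{f}{L^2(M)}.
\end{equation}
\end{prop}

\begin{proof}
Let $u(t)=e^{it\Delta_G}f$. By the spectral theorem and (\ref{Sob}), $u\in C^1(\RR,H^2(M))$ and
\begin{equation}
\label{Hk}
\norm{u(t)}{H^k(M)}\leq Ch^{-k}\norm{f}{L^2},\qquad k=0,1,2,\quad t\in\RR.
\end{equation}
Since $i\partial_tu=-\Delta_Gu$, inequality (\ref{chart}) gives
$$\norm{(i\partial_t+a_j^{lm}\partial_l\partial_m)(\chi_ju)}{L^2}\leq C\norm{u}{H^1(M)}\leq Ch^{-1}\norm{f}{L^2}.$$
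Apply Proposition \ref{freeze} to $v=\chi_ju$ and add over the finitely many $j$. This yields
$$\norm{u}{L^p(J,L^q(M))}\leq C\norm{f}{L^2}\qquad\text{whenever }|J|\leq h^{3/2}.$$
Now cover $I$ by at most $(1+|I|)h^{-3/2}$ such intervals and add the $p$th powers, or take the maximum if $p=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{StrThm}]
Let $s=\frac{3}{2p}+\epsilon$. Decreasing $\epsilon$ if necessary, we may assume $s\leq1$. Write $v_0=\sum_{k\geq0}f_k$ with $f_k=\mathbf 1_{[2^k,2^{k+1})}(\Lambda)v_0$. The series $\sum_ke^{it\Delta_G}f_k$ converges to $e^{it\Delta_G}v_0$ in $L^2(M)$, uniformly in $t$. By (\ref{Sob}), $\norm{f_k}{L^2}\leq C2^{-ks}\norm{v_0}{H^s}$. Proposition \ref{dyadic} with $h=2^{-k-1}$ then gives
$$\norm{e^{it\Delta_G}v_0}{L^p(I,L^q(M))}\leq C\sum_{k\geq0}2^{\frac{3k}{2p}}\norm{f_k}{L^2}\leq C\sum_{k\geq0}2^{-k\epsilon}\norm{v_0}{H^s(M)}.\qedhere$$
\end{proof}

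It remains to prove the $L^\infty$ estimate used in section \ref{NL}.

\begin{proof}[Proof of Corollary \ref{LinfCor}]
Let $d=2$ and $2<p<\infty$. Put $p_1=1+\frac p2>2$, and let $q_1<\infty$ be such that $(p_1,q_1)$ is admissible. The Gagliardo--Nirenberg inequality \cite{Ni} on $\RR^2$ states that
$$\norm{w}{L^\infty}\leq C\norm{w}{L^{q_1}}^\theta\norm{w}{H^2}^{1-\theta},\qquad\theta=\frac{q_1}{q_1+2}.$$
Applying it to each $\chi_jw$, we see that it holds on $M$ too. With our choice of exponents, $\theta=\frac{p_1}{p}=\frac12+\frac1p$. For $f$ as in Proposition \ref{dyadic} and $u=e^{it\Delta_G}f$, we use (\ref{dyadest}) for the pair $(p_1,q_1)$ together with (\ref{Hk}):
\begin{align*}
\norm{u}{L^p(I,L^\infty)}&\leq C\norm{u}{L^{p_1}(I,L^{q_1})}^\theta\norm{u}{L^\infty(I,H^2)}^{1-\theta}\\
&\leq Ch^{-\frac{3\theta}{2p_1}-2(1-\theta)}\norm{f}{L^2}=Ch^{-1+\frac{1}{2p}}\norm{f}{L^2}.
\end{align*}
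Summing over the pieces $f_k$ as before, we get
$$\norm{e^{it\Delta_G}v_0}{L^p(I,L^\infty(M))}\leq C\sum_{k\geq0}2^{-\frac{k}{2p}}\norm{v_0}{H^1(M)}.$$
Lemma \ref{intertw} transfers this bound to $\Omega$. The integral term in (\ref{Duhamel}) is handled by Minkowski's inequality, as in the proof of Proposition \ref{transfer}.
\end{proof}

\end{document}
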